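# A short proof of isoperimetric rigidity under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli, Pasqualetto, Pozzetta and Semola proved that, on a noncollapsed RCD(0,N) space with Euclidean volume growth, equality in the sharp isoperimetric inequality holds only for balls centred at a tip of a cone. We give a short proof. We transport the set to a large ball and apply the isoperimetric inequality to the sublevel sets of the Kantorovich potential. The two resulting estimates are opposite and have the same constant, which forces the set to be a ball. The argument needs no regularity theory, Laplacian bounds or needle decomposition. It identifies the extremal sets in every CD(0,N) space with Euclidean volume growth, with no non-branching assumption.

## 1. Introduction

Throughout, $(X,d)$ is complete and separable, and $m$ is a Borel measure with full support that is finite on bounded sets. We write $P$ for the perimeter. The asymptotic volume ratio of a CD(0,N) space is
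$$\theta=\lim_{s\to\infty}\frac{m(B_s(x))}{\omega_Ns^N}.$$
We give a new proof of the following result, [5, Theorem 1.1].

**Theorem 1.** *Let $N\ge2$ be an integer and let $(X,d,m)$, with $m=\mathcal H^N$, be an RCD(0,N) space with $\theta>0$. Every Borel set $E$ of finite measure satisfies*
$$P(E)\ \ge\ N(\theta\omega_N)^{1/N}\,m(E)^{1-1/N}.\tag{1}$$
*If $0<m(E)<\infty$, equality holds if and only if $X$ is a Euclidean metric measure cone over an RCD(N−2,N−1) space and $E$ is, up to a null set, a ball centred at a tip.*

Finiteness of $m(E)$ is implicit in [5], as $E=X$ shows. As in [5], a *tip* is a point $o$ of the cone whose density equals $\theta$. By the Bishop–Gromov inequality, this means
$$m(B_s(o))=\theta\omega_Ns^N\qquad\text{for all }s>0.\tag{2}$$

### Previous results

On manifolds, (1) is due to Agostiniani–Fogagnolo–Mazzieri [1] in dimension three and to Brendle [9] in all dimensions, with rigidity for smooth domains. See also [14]. Balogh and Kristály [8] gave a short proof of (1) on CD(0,N) spaces, by applying the Brunn–Minkowski inequality to $E$ and a large ball.

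The equality case is the hard part. I know of two proofs in the generality of Theorem 1.

* Antonelli, Pasqualetto, Pozzetta and Semola [5] use the topological regularity of isoperimetric sets [4]. They also use a sharp Laplacian comparison for the distance from an isoperimetric boundary, and the resulting Heintze–Karcher estimates, both proved in the companion paper [6].
* Cavalletti and Manini [10] treat bounded sets in essentially non-branching CD(0,N) spaces. They take needle decompositions of large balls, prove quantitative stability estimates on the needles, and pass to the limit in the disintegrations. The boundedness assumption is removed by the regularity results of [7, 18].

### What is new

The main contribution is a short, direct proof of the following theorem.

**Theorem 2.** *Let $(X,d,m)$ be a CD(0,N) space with $1<N<\infty$ and $\theta>0$, and let $0<m(E)<\infty$. Then (1) holds. Equality holds if and only if $E$ is, up to a null set, a ball whose centre $o$ satisfies (2).*

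The proof uses only the Bishop–Gromov inequality, the density bound along optimal transport, Kantorovich duality and first-order calculus. It uses no earlier result on isoperimetric sets, and (1) is proved along the way. To my knowledge, the equality statement is also new for spaces that are not essentially non-branching.

Theorem 1 follows from Theorem 2 and the "volume cone implies metric cone" theorem [13]. Both earlier proofs end with this same step.

### The idea

Normalize so that $m(E)=\theta\omega_N=1$. Suppose that $P(E)=N$, and let $\sigma$ be the perimeter measure of $E$. Put
$$\kappa=\frac N{N+2}.$$
Transport to large balls produces a function $u$ with
$$\int_E|\nabla u|^2\,dm\ \le\ \kappa\ \le\ \int u\,d\sigma-N\int_Eu\,dm.$$
For the Euclidean unit ball, $u=|x|^2/2$. On the other hand, (1) applied to the sets $E\cap\{u<s\}$ bounds the right side by $\sqrt\kappa\,\|\nabla u\|_{L^2(E)}$. So equality holds throughout, and this shows that $E$ contains a unit ball.

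Proving isoperimetric inequalities by transport to a ball goes back to Gromov's appendix in [16]. Large target balls are used in [8, 10, 15]. The level-set computation is in the style of Talenti [22]. The new point is to play the two against each other.

## 2. Standard facts

Let $X$ be a CD(0,N) space. A *plan* is a probability measure $\pi$ on constant-speed geodesics $\gamma:[0,1]\to X$. We write $\mu_t$ for the law of $\gamma_t$. The plan is *optimal* if the law of $(\gamma_0,\gamma_1)$ is an optimal coupling for the cost $d^2$.

**(A) Bishop–Gromov** [21]. The space $X$ is proper and geodesic, and $m(B_s(x))/s^N$ is nonincreasing in $s$. In particular $m(B_s(x))\ge\theta\omega_Ns^N$.

**(B) Transport.** Let $A_0,A_1$ be bounded Borel sets of positive measure. There is an optimal plan with $\mu_i=m|_{A_i}/m(A_i)$ for $i=0,1$, and
$$\mu_t\le\big((1-t)\,m(A_0)^{1/N}+t\,m(A_1)^{1/N}\big)^{-N}m\qquad(0\le t\le1).\tag{3}$$

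In essentially non-branching spaces, which include RCD spaces [20], this is the usual pointwise form of CD(0,N), applied to uniform measures. See [12] and [21, Proposition 4.2]. That case suffices for Theorem 1. The appendix proves (3) in general.

By Kantorovich duality [23, Theorem 5.10], there is a continuous function $\psi$ on $\overline{A_1}$ such that, for $\pi$-a.e. $\gamma$, the point $y=\gamma_1$ maximizes $\psi(y)-d(\gamma_0,y)^2$.

**(C) Perimeter** [2, 17]. Let $\operatorname{lip}g(x)=\limsup_{y\to x}|g(x)-g(y)|/d(x,y)$. The total variation $\operatorname{Var}(g)$ is the infimum of $\liminf_k\int\operatorname{lip}g_k\,dm$ over locally Lipschitz $g_k\to g$ in $L^1_{\rm loc}$. It is lower semicontinuous in $L^1_{\rm loc}$, and $P(E)=\operatorname{Var}(\chi_E)$.

Suppose that $m(E)$ and $P(E)$ are finite. The same definition on open subsets gives the perimeter measure $\sigma$, which has mass $P(E)$ and is concentrated on $\overline E$. There are compactly supported Lipschitz functions $f_k:X\to[0,1]$ with
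$$f_k\to\chi_E\ \text{ in }L^1,\qquad \int w\operatorname{lip}f_k\,dm\to\int w\,d\sigma\quad\text{for all }w\in C_b(X).\tag{4}$$
To obtain them, truncate and cut off a sequence realizing $P(E)$. The total masses of $(\operatorname{lip}f_k)\,m$ converge to $\sigma(X)$, and on each open set $U$ their lower limit is at least $\sigma(U)$. This gives (4).

**(D) Gradients** [3]. For locally Lipschitz $g$, let $|\nabla g|$ be its minimal weak upper gradient. It obeys the chain rule and the Leibniz inequality, and it vanishes a.e. on each level set of $g$. We also use the following properties, none of which involves curvature.

* **(D1)** For a.e. $x$, $\ |\nabla g|(x)\le\limsup_{y\to x}(g(x)-g(y))^+/d(x,y)\le \operatorname{lip}g(x)$.
* **(D2)** If $g$ has compact support, then $\operatorname{Var}(g)\le\int|\nabla g|\,dm$.
* **(D3)** Suppose a plan is concentrated on geodesics of length at most $D$, and $\mu_t\le Cm$ for all $t$. Then, for bounded Lipschitz $g$,
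$$\Big|\int g\,d\mu_t-\int g\,d\mu_0\Big|\le D\int_0^t\!\!\int|\nabla g|\,d\mu_s\,ds.$$
* **(D4)** If $g_k\to g$ locally uniformly, with locally uniform Lipschitz bounds, then $\int_A|\nabla g|^2\,dm\le\liminf_k\int_A|\nabla g_k|^2\,dm$ for every bounded Borel set $A$.

## 3. Two consequences of the Leibniz inequality

In this section $E$ has finite measure and finite perimeter, and $\sigma$ and $f_k$ are as in (4). The first lemma is the usual slicing inequality.

**Lemma 3.** *Let $u$ be Lipschitz and put $W(s)=\int_{E\cap\{u<s\}}|\nabla u|\,dm$. For a.e. $s$,*
$$P(E\cap\{u<s\})\le\sigma(\{u<s\})+W'(s).$$

*Proof.* Let $w=\min\{1,(s-u)^+/\varepsilon\}$. By (D2),
$$\operatorname{Var}(wf_k)\le\int w\operatorname{lip}f_k\,dm+\int f_k|\nabla w|\,dm.$$
Letting $k\to\infty$ gives
$$\operatorname{Var}(w\chi_E)\le\sigma(\{u<s\})+\frac{W(s)-W(s-\varepsilon)}\varepsilon.$$
Now let $\varepsilon\downarrow0$ at a point where the monotone function $W$ is differentiable. ∎

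The second lemma bounds the mass that a plan can carry across the boundary of $E$.

**Lemma 4.** *Take a plan as in (D3) and a bounded Lipschitz function $w\ge0$. For $F=E$ and for $F=X\setminus E$,*
$$\Big|\int_Fw\,d\mu_t-\int_Fw\,d\mu_0\Big|\le D\int_0^t\!\!\int_F|\nabla w|\,d\mu_s\,ds+CDt\int w\,d\sigma.$$

*Proof.* Let $h_k=f_k$ or $h_k=1-f_k$, respectively. Apply (D3) to $wh_k$, and use
$$\int|\nabla(wh_k)|\,d\mu_s\le\int h_k|\nabla w|\,d\mu_s+C\int w\operatorname{lip}f_k\,dm.$$
Let $k\to\infty$, using (4) and $\mu_s\le Cm$. ∎

## 4. Proof of Theorem 2

The statement is invariant under multiplying $d$ and $m$ by positive constants. We may therefore assume
$$m(E)=1,\qquad\theta\omega_N=1,\qquad P(E)<\infty.$$
Fix $x_0\in X$ and write $B_s=B_s(x_0)$.

### Step 1. Transport to a large ball

Suppose that $E\subset B_R$. For $L>1$, let $\pi$ be the plan given by (B) for $A_0=E$ and $A_1=B_L$. Its geodesics have length at most $L+R$. Since $m(B_L)\ge L^N$,
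$$\mu_t\le(1+t(L-1))^{-N}m\le m.$$

Apply Lemma 4 with $F=X\setminus E$ and $C=1$. The choice $w=1$ gives $\mu_t(X\setminus E)=O(t)$ as $t\downarrow0$, with $L$ fixed. For any bounded Lipschitz $w\ge0$, the lemma then gives
$$\int_{X\setminus E}w\,d\mu_t\le t(L+R)\int w\,d\sigma+O(t^2).$$
Inside $E$, the density bound gives $\int_Ew\,d\mu_t\le(1+t(L-1))^{-N}\int_Ew\,dm$. Adding the two estimates, we obtain
$$\limsup_{t\downarrow0}\frac1t\Big(\int w\,d\mu_t-\int w\,d\mu_0\Big)\le(L+R)\int w\,d\sigma-N(L-1)\int_Ew\,dm.\tag{5}$$

Taking $w=1$ and letting $L\to\infty$ gives $P(E)\ge N$. By scaling, (1) holds for all bounded sets.

### Step 2. Unbounded sets

This is a standard truncation argument. Let $v(s)=m(E\setminus B_s)$, which decreases to $0$. Lemma 3 with $u=\pm d(x_0,\cdot)$ gives, for a.e. $s>0$,
$$P(E\cap B_s)\le\sigma(B_s)-v'(s),\qquad P(E\setminus B_s)\le\sigma(X\setminus B_s)-v'(s).$$
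Since $v'$ is integrable, we can let $s\to\infty$ along such values with $v'(s)\to0$. The first inequality and Step 1 then give $P(E)\ge N$. Thus **(1) holds for all sets of finite measure.**

From now on assume equality, $P(E)=N$. Adding the two inequalities and using (1), we get
$$N-2v'\ \ge\ N(1-v)^{1-1/N}+Nv^{1-1/N}\ \ge\ N(1-v)+Nv^{1-1/N}.$$
Hence $(v^{1/N})'\le-\frac12(1-v^{1/N})\le-\frac14$ for a.e. large $s$ with $v(s)>0$. As $v^{1/N}$ is nonincreasing, it vanishes at some finite $s$. After removing a null set, we may assume that $E\subset B_R$.

### Step 3. The potential

*Claim. There is a 1-Lipschitz function $u:X\to\mathbb R$ with*
$$\int_E|\nabla u|^2\,dm\ \le\ \kappa\ \le\ \int u\,d\sigma-N\int_Eu\,dm.\tag{6}$$

Take the plan $\pi$ of Step 1. Put $\ell=d(\gamma_0,\gamma_1)$ and $\kappa_L=\int(\ell/L)^2\,d\pi$. We have $|\ell-d(x_0,\gamma_1)|\le R$. For $0<\lambda\le1$,
$$\pi\{d(x_0,\gamma_1)<\lambda L\}=\frac{m(B_{\lambda L})}{m(B_L)}\to\lambda^N\qquad\text{as }L\to\infty.$$
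Therefore $\kappa_L\to\int_0^1\lambda^2\,d(\lambda^N)=\kappa$.

With $\psi$ as in (B), define
$$u_L(x)=\frac1{2L}\max_{y\in\overline{B_L}}\big(\psi(y)-d(x,y)^2\big).$$
Add a constant to $\psi$ so that $\min_{\overline{B_R}}u_L=0$. The function $u_L$ is $(1+S/L)$-Lipschitz on each ball $B_S$, and it tends to $-\infty$ at infinity. For $\pi$-a.e. $\gamma$, the maximum defining $u_L(\gamma_0)$ is attained at $\gamma_1$. So
$$u_L(x)-u_L(\gamma_0)\ge\frac{\ell^2-d(x,\gamma_1)^2}{2L}\qquad\text{for all }x\in X.\tag{7}$$

We use (7) twice. First let $x\to\gamma_0$. By the triangle inequality and (D1), $|\nabla u_L|(\gamma_0)\le\ell/L$ for $\pi$-a.e. $\gamma$. Thus
$$\int_E|\nabla u_L|^2\,dm\le\kappa_L.\tag{8}$$

Next take $x=\gamma_t$ and integrate. This gives
$$\int u_L\,d\mu_t-\int u_L\,d\mu_0\ge(t-t^2/2)\,L\kappa_L.$$
Apply (5) to $w=u_L^+$. This function is bounded and Lipschitz, is at least $u_L$ everywhere, and equals $u_L$ on $\overline{B_R}$. We obtain
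$$\kappa_L\le\Big(1+\frac RL\Big)\int u_L\,d\sigma-N\Big(1-\frac1L\Big)\int_Eu_L\,dm.\tag{9}$$

By Arzelà–Ascoli, along a sequence $L\to\infty$ the functions $u_L$ converge locally uniformly to a 1-Lipschitz function $u$. Now (8), (9) and (D4) give (6).

### Step 4. The sublevel sets of the potential

Define the nondecreasing, left-continuous functions
$$V(s)=m(E\cap\{u<s\}),\qquad r(s)=V(s)^{1/N}\in[0,1],\qquad p(s)=\sigma(\{u<s\}),$$
and let $W$ be as in Lemma 3. We make three observations.

First, the measures $\sigma$ and $Nm|_E$ have bounded support and the same mass $N$. So the layer-cake formula and (6) give
$$\kappa\le\int u\,d\sigma-N\int_Eu\,dm=\int_{\mathbb R}(Nr^N-p)\,ds.\tag{10}$$

Second, (1) and Lemma 3 give $Nr^{N-1}\le p+W'$ a.e. Multiplying by $r$, we get an inequality between measures on $\mathbb R$:
$$(Nr^N-rp)\,ds\le r\,dW.\tag{11}$$

Third,
$$\int_Er(u)^2\,dm=\int_{\mathbb R}V^{2/N}\,dV\le\int_0^1\tau^{2/N}\,d\tau=\kappa,\tag{12}$$
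with equality only if $V$ is continuous. This is the substitution $\tau=V(s)$. By left continuity, a jump of $V$ from $\alpha$ to $\beta$ contributes $\alpha^{2/N}(\beta-\alpha)$, which is strictly less than $\int_\alpha^\beta\tau^{2/N}d\tau$.

Combining these observations,
$$\kappa+\int_{\mathbb R}(1-r)\,p\,ds\ \le\ \int_{\mathbb R}(Nr^N-rp)\,ds\ \le\ \int_{\mathbb R}r\,dW\ =\ \int_Er(u)\,|\nabla u|\,dm\ \le\ \kappa.$$
The last inequality is Cauchy–Schwarz together with (6) and (12). Since $(1-r)p\ge0$, **equality holds throughout.** Consequently:

* $(1-r)p=0$ a.e.;
* (11) is an equality of measures;
* (12) is an equality, so $r$ is continuous;
* $|\nabla u|=r(u)$ a.e. on $E$, so $dW=r\,dV$.

Consider the bounded open interval $I=\{0<r<1\}$. On $I$ we have $p=0$, and
$$Nr^N\,ds=r\,dW=r^2\,d(r^N)=Nr^N\,d(r^2/2),$$
by the chain rule for continuous monotone functions. So $r^2/2-s$ is constant on $I$. After adding a constant to $u$, we have $I=(0,\frac12)$ and $r(s)=\sqrt{2s}$ on $I$. Left continuity gives $p(\frac12)=0$. In summary,
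$$\begin{gathered}m(E\cap\{u<\lambda^2/2\})=\lambda^N\quad(0\le\lambda\le1),\\ |\nabla u|=\sqrt{2u}\ \text{ a.e. on }E,\qquad\sigma(\{u<\tfrac12\})=0.\end{gathered}\tag{13}$$

### Step 5. The set is a ball

We now use the standard transport argument that turns a gradient bound into a distance bound.

By (13), the essential infimum of $u$ on $E$ is $0$. So there is a point $o$ in the compact support of $m|_E$ with $u(o)=0$. We claim that, for $0<\lambda\le1$,
$$B_\lambda(o)\subset E\cap\{u<\lambda^2/2\}\quad\text{up to a null set.}\tag{14}$$

Suppose not. Then for some $\lambda'<\lambda$ the set
$$A_1=B_{\lambda'}(o)\setminus\big(E\cap\{u<\lambda^2/2\}\big)$$
has positive measure. For $0<\varepsilon<\lambda^2/2$, put
$$A_0=E\cap B_\varepsilon(o),\qquad w=\Big(\lambda-\sqrt{2\max\{u,\varepsilon\}}\Big)^+.$$
Then $m(A_0)>0$, and $w$ is bounded and Lipschitz. Since $u$ is 1-Lipschitz, $w=\lambda-\sqrt{2\varepsilon}$ on $A_0$. Also $w=0$ on $A_1\cap E$. By (13), $|\nabla w|\le1$ a.e. on $E$, and $\int w\,d\sigma=0$.

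Apply Lemma 4, with $F=E$ and $t=1$, to the plan from $A_0$ to $A_1$ given by (B). Its geodesics have length at most $\lambda'+\varepsilon$, so
$$\lambda-\sqrt{2\varepsilon}\le\lambda'+\varepsilon.$$
This is false for small $\varepsilon$, which proves (14).

By (13) and (14), $m(B_\lambda(o))\le\lambda^N$ for $\lambda\le1$. By (A), it follows that $m(B_\lambda(o))=\lambda^N$ for every $\lambda>0$. This is (2). Finally, $B_1(o)\subset E$ up to a null set, and both sets have measure $1$. Hence $E=B_1(o)$ up to a null set.

### The converse

Suppose that $o$ satisfies (2). Use the functions $\min\{1,(\lambda-d(o,\cdot))^+/\varepsilon\}$ in the definition of perimeter. They give $P(B_\lambda(o))\le N\lambda^{N-1}$, so every ball centred at $o$ attains equality in (1). ∎

## 5. Proof of Theorem 1

We use the theorem of De Philippis and Gigli [13, Theorem 1.1], applied at all radii. The identification of RCD\* with RCD for the cross-section is from [11].

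> *If an RCD(0,N) space has a point $o$ such that $m(B_s(o))/s^N$ is constant in $s>0$, then either it is a one-dimensional manifold, possibly with boundary, or it is the Euclidean metric measure cone with vertex $o$ over an RCD(N−2,N−1) space.*

Inequality (1) is part of Theorem 2. If equality holds, Theorem 2 shows that $E$ is, up to a null set, a ball whose centre $o$ satisfies (2). The one-dimensional case is excluded because $\mathcal H^N(X)>0$ and $N\ge2$. So $X$ is a cone over an RCD(N−2,N−1) space, and $o$ is a tip.

Conversely, a tip satisfies (2), so balls centred at a tip attain equality by Theorem 2. ∎

The quoted theorem concerns only volumes of balls, and it is applied after $E$ has been identified. Some form of it is unavoidable: balls centred at a point satisfying (2) are extremal, so Theorem 1 itself implies that (2) forces a cone.

## Appendix. The bound (3) in branching spaces

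This appendix is not needed for Theorem 1. It is Rajala's excess-mass argument [19], with the dimensional constant retained.

We use CD(0,N) in the following form. Any two compactly supported measures $\eta_0m$ and $\eta_1m$ of equal finite mass are joined by an optimal plan of that mass whose midpoint measure has absolutely continuous part $\eta m$ with
$$2\int\eta^{1-1/N}dm\ge\int\eta_0^{1-1/N}dm+\int\eta_1^{1-1/N}dm.\tag{15}$$

**Lemma 5.** *Let $\mu_i\le a_i^{-N}m$, $i=0,1$, be compactly supported probability measures. Put $a=(a_0+a_1)/2$ and $c=a^{-N}$. Then some optimal plan from $\mu_0$ to $\mu_1$ has $\mu_{1/2}\le cm$.*

*Proof.* The optimal plans from $\mu_0$ to $\mu_1$ form a weakly compact convex set. For such a plan $\pi$, let $\rho m$ be the absolutely continuous part of $\mu_{1/2}$. The functional
$$J(\pi)=\int\min\{\rho,c\}\,dm=\inf_{g\in C_c(X;[0,1])}\Big(\int(1-g)\,d\mu_{1/2}+c\int g\,dm\Big)$$
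is concave and upper semicontinuous, so it has maximizers.

Choose a maximizer $\pi$ for which $m(\{\rho>c\})$ is largest. To see that one exists, take maximizers $\pi_j$ approaching the supremum and put $\pi=\sum_{j\ge1}2^{-j}\pi_j$. This is again a maximizer, and equality in Jensen's inequality forces $\rho>c$ a.e. on each set $\{\rho_j>c\}$.

Suppose that $\mu_{1/2}\not\le cm$. Let $Z$ be an $m$-null set carrying the singular part of $\mu_{1/2}$. For small $\delta>0$, the set $S=Z\cup\{\rho>c+\delta\}$ satisfies
$$\alpha:=\mu_{1/2}(S)>c\,m(\{\rho>c\}).$$
Let $\pi'$ be the restriction of $\pi$ to $\{\gamma_{1/2}\in S\}$. Its endpoint measures have mass $\alpha$ and densities at most $a_i^{-N}$. Join them by an optimal $\pi''$ as in (15). By (15) and Hölder's inequality,
$$a\alpha\le\int\eta^{1-1/N}dm\le\alpha^{1-1/N}\,m(\{\eta>0\})^{1/N}.$$
Hence $m(\{\eta>0\})\ge\alpha/c>m(\{\rho>c\})$.

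Put $\varepsilon=\delta/(c+\delta)$. Then $\tilde\pi=\pi+\varepsilon(\pi''-\pi')$ is an optimal plan from $\mu_0$ to $\mu_1$. Its midpoint density satisfies $\tilde\rho>c$ a.e. on $S$, and $\tilde\rho=\rho+\varepsilon\eta$ a.e. outside $S$. Thus $\min\{\tilde\rho,c\}\ge\min\{\rho,c\}$, with strict inequality on $\{\rho<c,\ \eta>0\}$.

By maximality of $J(\pi)$, that set is null and $\tilde\pi$ is also a maximizer. But then $\tilde\rho>c$ a.e. on $\{\eta>0\}$, which contradicts the choice of $\pi$. ∎

To prove (3), start with $a_i=m(A_i)^{1/N}$ and apply Lemma 5 repeatedly to define $\mu_t$ at dyadic times. These measures satisfy (3) and extend by continuity to a Wasserstein geodesic. The bound (3) passes to weak limits, and the geodesic is induced by an optimal plan [23, Corollary 7.22].
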